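\documentclass[twocolumn,prl]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Calculation of magneto-electric non-reciprocity in atomic and molecular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crossed electric and magnetic fields make the refractive index of a gas depend on the direction of propagation. Far from resonance, this effect has been measured for one gas and one polarization, with a $21\,\%$ uncertainty and no calculated value for comparison. We show that its low frequency limit is fixed by the electronic hypermagnetizability, and we derive formulas valid at any non-resonant frequency for atoms in an S state. For light at $1064\;$nm polarized along the magnetic field, at $1\;$bar and $293\;$K, we find $2\eta_\parallel=(3.83\pm0.03)\times10^{-23}\;$m.V$^{-1}$.T$^{-1}$ in atomic hydrogen and $(2.95\pm0.23)\times10^{-24}\;$m.V$^{-1}$.T$^{-1}$ in helium. These intervals are strict bounds within the non-relativistic theory with a fixed nucleus. In noble gases the effect is 3 to 5 times larger for the other polarization. In nitrogen, molecular orientation dominates the Kerr and Cotton-Mouton effects but hardly contributes here, which explains why estimates based on those effects are far too large.
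\end{abstract}

\maketitle

The Faraday, Kerr and Cotton-Mouton constants of simple gases can be both measured and calculated, so that they serve to test electronic structure theory and to calibrate polarimeters. Effects bilinear in a static electric field and a static magnetic field have not reached this stage. They involve the magnetic dipole and electric quadrupole couplings to light \cite{Baranova,Graham,Ross}, and were first detected in liquids and crystals \cite{Roth}.

In 2011, Pelle \emph{et al.} \cite{Pelle} observed one of them, magneto-electric non-reciprocity (MENR), in nitrogen gas. They found $2\eta_\parallel=(4.7\pm1)\times10^{-23}\;$m.V$^{-1}$.T$^{-1}$, about 30 times less than the usual estimate from the Kerr and Cotton-Mouton constants. We know of no later non-resonant measurement in a gas.

On the theoretical side, the related Jones birefringence has been expressed through multipole response tensors \cite{Graham} and computed ab initio \cite{RizzoCoriani}. MENR itself has been calculated near atomic resonances \cite{Mironova} and in quantum vacuum \cite{RikkenRizzo}, and the magneto-electric response of two-body atoms has been studied through sums over states \cite{Babington}. Two ideas used below also have precedents. Bilinear effects have been deduced from static nonlinearities in vacuum \cite{RikkenRizzo} and in model dielectrics \cite{DeLorenci}, and a sum rule links directional dichroism to the static magneto-electric response of solids \cite{Szaller}. Besides, the Cotton-Mouton constant of an atom is known to reduce to purely electric response functions \cite{Coriani,Cadene}.

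In this letter, we carry out such a reduction for MENR, including the field gradient of the wave, and we bound the resulting dispersion. To our knowledge, this gives the first non-resonant values with controlled errors: $0.7\,\%$ for hydrogen and $8\,\%$ for helium. The work is analytical and uses published atomic constants. It contains no new measurement, and for nitrogen it interprets the existing one without reducing its uncertainty.

As in \cite{Pelle}, the bilinear part of the index is written
\begin{equation}
n_i=\eta_i\,(\mathbf B\times\mathbf E)\cdot\bm\kappa ,
\label{eq:def}
\end{equation}
where $\bm\kappa$ is the direction of propagation and $i=\parallel,\perp$ gives the polarization relative to $\mathbf B$. We take $\mathbf E$, $\bm\kappa$ and $\mathbf B$ along $x$, $y$ and $z$. The fields of the wave are $\mathbf e=\varepsilon\hat{\mathbf e}\cos(\omega t-ky)$ and $\mathbf b=\bm\kappa\times\mathbf e/c$, with $k=\omega/c$ and $\hat{\mathbf e}=\hat{\mathbf z}$ or $\hat{\mathbf x}$. Atomic units are used unless others are shown.

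Let $\mathbf F=\mathbf E+\mathbf e$ and $\bm{\mathcal B}=\mathbf B+\mathbf b$ be the total fields at the origin. For $N$ non-relativistic electrons and fixed nuclei, the Hamiltonian to first order in $1/c$ is
\begin{align}
H&=H_0+\mathbf F\cdot\mathbf R+\tfrac12\bm{\mathcal B}\cdot\mathbf L+\tfrac12\sum_j\mathbf r_j\cdot u\,\mathbf r_j ,\label{eq:H}\\
u_{ab}&=\tfrac12(\partial_ae_b+\partial_be_a)+\tfrac14(\mathcal B^2\delta_{ab}-\mathcal B_a\mathcal B_b),\nonumber
\end{align}
with $\mathbf R=\sum_j\mathbf r_j$. The spins decouple. The wave shifts the ground state quasi-energy $W$ by $-\alpha_{\rm eff}\varepsilon^2/4$, and a dilute gas of density $\rho$ has the index $1+2\pi\rho\alpha_{\rm eff}$. We write the bilinear part of the shift as $-\xi_i\,\varepsilon^2EB/4c$, so that $\eta_i=2\pi\rho\,\xi_i/c$. At $1\;$bar and $293\;$K,
\begin{equation}
2\eta_i=2.779\times10^{-24}\,\xi_i\;\mbox{m.V}^{-1}\mbox{.T}^{-1}.
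\label{eq:units}
\end{equation}

Consider first a centrosymmetric molecule with an orbitally non-degenerate ground state. The part of $H$ linear in $\varepsilon$ is $\varepsilon[(d+m/c)\cos\omega t+kq\sin\omega t]$, where $d=\hat{\mathbf e}\cdot\mathbf R$, $m=(\bm\kappa\times\hat{\mathbf e})\cdot\partial H/\partial\mathbf B$ and $q=\frac12\sum_jy_j\,\hat{\mathbf e}\cdot\mathbf r_j$. We apply second order perturbation theory to the exact eigenstates in the static fields, with excitation energies $\omega_n$. The part of $\alpha_{\rm eff}$ odd in $\bm\kappa$ is
\begin{equation}
\delta\alpha=\frac4c\sum_{n\neq0}\frac{\omega_n\,{\rm Re}(d_{0n}m_{n0})-\omega^2\,{\rm Im}(d_{0n}q_{n0})}{\omega_n^2-\omega^2}.
\label{eq:sos}
\end{equation}
At $\omega=0$ the quadrupole term vanishes, and the sum is a mixed derivative of the static energy:
\begin{equation}
\delta\alpha=-\frac2c\,\hat e_a(\bm\kappa\times\hat{\mathbf e})_b\,\frac{\partial^2W}{\partial E_a\partial B_b}.
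\label{eq:deriv}
\end{equation}

Parity and time reversal make $\delta\alpha$ odd in $\mathbf E$ and in $\mathbf B$. The Boltzmann weights of the orientations are uniform up to terms in $E^2$ and $B^2$, so an unweighted average suffices. By isotropy, the relevant part of the averaged energy is
\begin{equation}
W=-\tfrac14\left[\zeta_\perp E^2B^2+\Delta\zeta\,(\mathbf E\cdot\mathbf B)^2\right].
\end{equation}
Here $\zeta_\perp$ and $\zeta_\parallel=\zeta_\perp+\Delta\zeta$ are the hypermagnetizabilities of Buckingham and Pople \cite{Buckingham}, usually denoted by $\eta$. Since $\bm\kappa\times\hat{\mathbf z}=\hat{\mathbf x}$ and $\bm\kappa\times\hat{\mathbf x}=-\hat{\mathbf z}$, Eq.~(\ref{eq:deriv}) gives
\begin{equation}
\xi_\parallel=\Delta\zeta+O(\omega^2),\qquad \xi_\perp=-2\zeta_\perp+O(\omega^2).
\label{eq:static}
\end{equation}
The electronic, non-orientational part of the Cotton-Mouton constant is $k_{\rm el}=\pi\rho\Delta\zeta$ \cite{Cadene}. At low frequency, the quantity measured in \cite{Pelle} is therefore
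\begin{equation}
2\eta_\parallel=4k_{\rm el}/c .
\label{eq:CM}
\end{equation}

For an atom in an S state the frequency need not be small. Since $H_0$ commutes with $\mathbf L$, the term $\bm{\mathcal B}\cdot\mathbf L/2$ is removed exactly in a frame rotating at the instantaneous Larmor velocity $\bm{\mathcal B}(t)/2$. The S state is invariant, so this change of frame adds nothing to $W$. Let $\mathbf F_\nu$ and $u_\nu$ be the coefficients of $e^{-i\nu t}$ in the rotated fields. By isotropy and parity, the terms that can contribute at order $\varepsilon^2EB/c$ are
\begin{align}
W={}&-\tfrac12\sum_\nu\alpha(\nu)\,\mathbf F_\nu\cdot\mathbf F_{-\nu}\nonumber\\
&+\sum_{\nu,\nu'}\beta(\nu,\nu')\,\mathbf F_\nu\cdot u_{-\nu-\nu'}\mathbf F_{\nu'}\nonumber\\
&+\sum_{\nu,\nu'}\gamma(\nu,\nu')\,\mathbf F_\nu\cdot\mathbf F_{\nu'}\,{\rm tr}\,u_{-\nu-\nu'} .
\label{eq:W}
\end{align}
The coefficients belong to the free atom: $\alpha$ is its polarizability, $-4\beta$ its dipole-dipole-quadrupole hyperpolarizability, and $\beta+3\gamma$ the corresponding response of $\frac12\sum_jr_j^2$. Off resonance, $\beta$ and $\gamma$ are real, symmetric, and unchanged when both frequencies change sign. Three contributions arise; we set $\Omega=B/2$ and represent vectors of the $xy$ plane by complex numbers.

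The first comes from the $\alpha$ term. For $\perp$ polarization, the frame turns about $z$ by $\Omega t-\theta\sin\omega t$, with $\theta=\varepsilon/2c\omega$. The rotated field is
\[
(E+\varepsilon\cos\omega t)(1+i\theta\sin\omega t)\,e^{-i\Omega t},
\]
with amplitudes $(\varepsilon\pm E\theta)/2$ at the frequencies $\Omega\mp\omega$. The shift linear in $\theta$ is $\frac14\varepsilon E\theta\,[\alpha(\omega+\Omega)-\alpha(\omega-\Omega)]$, which contributes $-\alpha'(\omega)/2\omega$ to $\xi_\perp$.

For $\parallel$ polarization, a first rotation by $\Omega t$ about $z$ turns $\hat{\mathbf x}$ into $\mathbf w=e^{-i\Omega t}$. A second, small rotation $\bm\phi$, with $\dot{\bm\phi}=(\varepsilon/2c)\,\mathbf w\cos\omega t$, changes $\mathbf F=E\mathbf w+\varepsilon\hat{\mathbf z}\cos\omega t$ by $-\bm\phi\times\mathbf F$. Integration gives
\[
\hat{\mathbf z}\cdot(\bm\phi\times\mathbf w)=\frac{\varepsilon\,\Omega\cos\omega t}{2c\,(\omega^2-\Omega^2)} .
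\]
The shift is the time average of this quantity multiplied by $\varepsilon E\,[\alpha(\omega)-\alpha(\Omega)]\cos\omega t$. It contributes $-[\alpha(\omega)-\alpha(0)]/2\omega^2$ to $\xi_\parallel$.

The second contribution comes from the diamagnetic cross term in $u$. It is already of order $B/c$, so the rotation can be ignored. For $\parallel$ polarization $u_{xz}=-(B\varepsilon/4c)\cos\omega t$, which adds $\beta(0,\omega)$ to $\xi_\parallel$. For $\perp$ polarization $u_{xx}=u_{yy}=-(B\varepsilon/2c)\cos\omega t$, which adds $2\beta(0,\omega)+4\gamma(0,\omega)$ to $\xi_\perp$.

The third comes from the traceless gradient $u=\frac12k\varepsilon\sin\omega t\,(\hat{\mathbf y}\hat{\mathbf e}+\hat{\mathbf e}\hat{\mathbf y})$, for which only the rotation by $\Omega t$ matters. Let $s=0$ for $\parallel$ and $s=1$ for $\perp$. The static and optical fields become $f_1=Ee^{-i\Omega t}$ and $f_2=\varepsilon e^{-is\Omega t}\cos\omega t$, where $f_2$ is the $z$ component if $s=0$. Their contraction with the rotated $u$ is $\frac12k\varepsilon\sin\omega t\;{\rm Im}[f_1f_2e^{i(1+s)\Omega t}]$. Weighting each Fourier component by $\beta$ and counting both orders of the fields, we obtain the shift
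\[
-\tfrac14k\varepsilon^2E\,[\beta(\Omega,\omega+s\Omega)-\beta(-\Omega,\omega-s\Omega)] .
\]
It adds $\omega(\partial_1+s\partial_2)\beta$ to $\xi_i$, where $\partial_1$ and $\partial_2$ act on the two arguments.

The sum of the three contributions is our main result:
\begin{align}
\xi_\parallel(\omega)&=\beta+\omega\,\partial_1\beta-\frac{\alpha(\omega)-\alpha(0)}{2\omega^2},\label{eq:par}\\
\xi_\perp(\omega)&=2\beta+4\gamma+\omega(\partial_1+\partial_2)\beta-\frac{\alpha'(\omega)}{2\omega},\label{eq:perp}
\end{align}
with $\beta$, $\gamma$ and the derivatives taken at $(0,\omega)$. No magnetic matrix element remains, as in Becquerel's formula for the Faraday effect.

These formulas can be tested in three ways. Firstly, a harmonically bound electron is merely translated by $\mathbf E$, so its MENR must vanish. In that case $\alpha(\nu)=1/(\omega_0^2-\nu^2)$, $\beta=\frac12\alpha(\nu)\alpha(\nu')$ and $\gamma=0$, and Eqs.~(\ref{eq:par}) and (\ref{eq:perp}) give zero at every frequency. Secondly, comparing Eqs.~(\ref{eq:static}) and (\ref{eq:par}) gives $\Delta\zeta=\beta(0,0)-\alpha''(0)/4$, which is the known atomic relation \cite{Cadene}. Thirdly, Eq.~(\ref{eq:static}) can be applied to the Euler-Heisenberg Lagrangian, in SI units $(A/\mu_0)[(E^2/c^2-B^2)^2+7(\mathbf E\cdot\mathbf B/c)^2]$ with $A=1.32\times10^{-24}\;$T$^{-2}$. It gives $\eta_\parallel=14A/c$ and $\eta_\perp=8A/c$. The difference, $2.6\times10^{-32}\;$m.V$^{-1}$.T$^{-1}$, is the known magneto-electric birefringence of vacuum \cite{RikkenRizzo}.

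We now evaluate the dispersion of $\xi_\parallel$. Let $\psi_0$ be the ground state of the free atom, $W_0$ its energy, $K=H_0-W_0$, $G_\nu=(K-\nu)^{-1}$, $G=G_0$ and $T=\sum_jx_jz_j$. Third order perturbation theory gives
\begin{align}
2\beta(\nu,\nu')={}&\langle R_xG_{-\nu}TG_{\nu'}R_z\rangle\nonumber\\
&+\langle TG_{\nu+\nu'}(R_xG_{\nu'}R_z+R_zG_\nu R_x)\rangle\nonumber\\
&+(\nu,\nu'\to-\nu,-\nu').
\end{align}
Define $P_{mn}=\langle R_xG^mTG^nR_z\rangle$ and $D_{mn}=\langle TG^mR_xG^nR_z\rangle$. Expanding the resolvents, we find $\beta+\omega\partial_1\beta=\sum_{\ell\ {\rm even}}c_\ell\,\omega^\ell$, with $c_0=P_{11}+2D_{11}$ and, for $\ell\ge2$,
\begin{align}
c_\ell={}&P_{1,\ell+1}-P_{2,\ell}+D_{\ell,2}+(\ell+1)D_{\ell+1,1}\nonumber\\
&+\sum_{m=1}^{\ell+1}m\,D_{m,\ell+2-m}.
\label{eq:cl}
\end{align}
In particular $c_2=P_{13}-P_{22}+D_{13}+3D_{22}+6D_{31}$.

In hydrogen these numbers follow from the method of Dalgarno and Lewis \cite{Dalgarno}. For a harmonic polynomial $h$ of degree $l$,
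\[
K\,r^nh\psi_0=\left[(n+l)r^{n-1}-\tfrac n2(n+2l+1)r^{n-2}\right]h\psi_0 .
\]
Hence $G^nz\psi_0=p_nz\psi_0$ and $G^nxz\psi_0=d_nxz\psi_0$, with
\begin{align*}
p_1&=1+\tfrac12r,\qquad p_2=\tfrac{11}6+\tfrac{11}{12}r+\tfrac16r^2,\\
p_3&=\tfrac{287}{72}+\tfrac{287}{144}r+\tfrac{31}{72}r^2+\tfrac1{24}r^3,\\
d_1&=\tfrac12+\tfrac13r,\qquad d_2=\tfrac{13}{24}+\tfrac{13}{36}r+\tfrac1{12}r^2,\\
d_3&=\tfrac{1097}{1440}+\tfrac{1097}{2160}r+\tfrac{101}{720}r^2+\tfrac1{60}r^3 .
\end{align*}
Then $P_{mn}=\langle r^4p_mp_n\rangle/15$ and $D_{mn}=\langle r^4d_mp_n\rangle/15$, where $\langle r^n\rangle=(n+2)!/2^{n+1}$. This gives
\begin{gather*}
P_{11}=12,\quad P_{13}=91,\quad P_{22}=\tfrac{571}6,\quad D_{11}=\tfrac{117}{16},\\
D_{13}=\tfrac{21413}{384},\quad D_{22}=\tfrac{15013}{384},\quad D_{31}=\tfrac{20143}{768},
\end{gather*}
so that $c_0=213/8$ and $c_2=125281/384$. The same polynomials give the known series $\alpha=\frac92+\frac{319}{12}\omega^2+\frac{297541}{1728}\omega^4+\dots$

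For the other polarization we also need $\gamma$. With $v=r^3/6+r^2/2-11/4$, one has $Kv\psi_0=\frac12(r^2-3)\psi_0$ and $\langle v\rangle=0$. At zero frequency, therefore,
\[
\beta+3\gamma=\tfrac12\langle z^2p_1^2(r^2-3)\rangle+2\langle z^2p_1v\rangle=\tfrac{903}{16},
\]
and $\gamma=159/16$. For hydrogen we finally obtain
\begin{align}
\xi_\parallel&=\frac{40}3+\frac{207497}{864}\,\omega^2+O(\omega^4),\label{eq:Hpar}\\
\xi_\perp&=\frac{797}{12}+O(\omega^2).
\end{align}

A value at a given wavelength requires a bound on the omitted terms. Let $\omega_P$ be the lowest dipole excitation energy. Let $\omega_D$ be the bottom of the spectrum of $K$ on functions that are odd under both $x\to-x$ and $z\to-z$, whatever their permutation symmetry. Put $\chi_n=G^nR_z\psi_0$. We have $\langle R_zGR_z\rangle=\alpha(0)/2$ and $\langle TGT\rangle=\alpha_Q/6$, where $\alpha_Q$ is the static quadrupole polarizability, so that
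\begin{align*}
\|\chi_n\|^2&\le s_n^2\equiv\tfrac12\alpha(0)\,\omega_P^{1-2n},\\
\|G^nT\psi_0\|^2&\le t_n^2\equiv\tfrac16\alpha_Q\,\omega_D^{1-2n}
\end{align*}
for $n\ge1$. The remaining position operators are controlled by the standard localization identity \cite{Cycon}, for real $g$ and $\chi$:
\begin{equation}
\langle g\chi|K|g\chi\rangle=\langle g\chi|gK\chi\rangle+\tfrac12\|\chi\nabla g\|^2 .
\label{eq:IMS}
\end{equation}

Take $\chi=\chi_n$ and $g=R_x$, or take $g=x_j$ and sum over $j$. In either case $g\chi$ is odd in $x$ and in $z$, and $K\chi_n=\chi_{n-1}$. By the Cauchy-Schwarz inequality, both sequences $a_n=\|R_x\chi_n\|$ and $a_n=(\sum_j\|x_j\chi_n\|^2)^{1/2}$ obey
\[
\omega_Da_n^2\le a_na_{n-1}+\tfrac N2s_n^2 .
\]
Taking instead $\chi=\psi_0$ and $g=R_xR_z$ or $x_jR_z$ gives $\omega_Da_0^2\le N\sigma$, where $\sigma$ is the larger of $\langle R_z^2\rangle$ and $\sum_j\langle x_j^2\rangle$. Both sequences are thus bounded by $Y_n$, where $Y_0=(N\sigma/\omega_D)^{1/2}$ and
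\begin{equation}
Y_n=\frac{Y_{n-1}+\sqrt{Y_{n-1}^2+2N\omega_Ds_n^2}}{2\omega_D}.
\label{eq:Y}
\end{equation}
Since $P_{mn}=\sum_j\langle z_jG^mR_x\psi_0|x_j\chi_n\rangle$, it follows that
\begin{equation}
|P_{mn}|\le Y_mY_n,\qquad |D_{mn}|\le t_mY_n .
\label{eq:PD}
\end{equation}

To sum the tail of the series, choose $\mu\ge\max(1/\omega_P,1/\omega_D)$ such that $Y_1^2(\omega_D-1/\mu)\ge Ns_2^2/2\mu^2$. Then $t_n\le t_1\mu^{n-1}$, and $Y_n\le Y_1\mu^{n-1}$ by induction. Equation (\ref{eq:cl}) gives
\begin{equation}
|c_\ell|\le\mu^\ell\left[2Y_1^2+\tfrac12(\ell+2)(\ell+3)\,t_1Y_1\right].
\label{eq:tail}
\end{equation}
In the last term of Eq.~(\ref{eq:par}), the oscillator strengths are positive. The terms of order $\omega^\ell$ and higher therefore sum, in absolute value, to at most
\begin{equation}
\frac{\alpha(0)\,(\omega/\omega_P)^\ell}{2(\omega_P^2-\omega^2)} .
\label{eq:atail}
\end{equation}

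At $1064\;$nm, $\omega^2=1.8338\times10^{-3}$. Hydrogen has $\sigma=1$, $\alpha_Q=15$, $\omega_P=3/8$ and $\omega_D=4/9$. Thus $Y_1<4.79$, $t_1<2.38$, and $\mu=3$ is allowed. For $\ell\ge4$, the bounds (\ref{eq:tail}) and (\ref{eq:atail}) total less than $0.081$ and $0.003$. With Eq.~(\ref{eq:Hpar}) we get $\xi_\parallel=13.77\pm0.09$, or
\[
2\eta_\parallel({\rm H})=(3.83\pm0.03)\times10^{-23}\;\mbox{m.V}^{-1}\mbox{.T}^{-1}.
\]

For helium we use $\Delta\zeta=1.0606$ \cite{BishopPipin} and the standard constants \cite{Helium}, rounded in the safe direction: $\sigma=0.796$, $\alpha(0)=1.384$, $\alpha_Q=2.446$, $\omega_P=0.779$ ($2^1$P) and $\omega_D=0.848$ ($3^3$D). Then $Y_{1,2,3}<2.12,\,3.06,\,4.27$ and $t_{1,2,3}<0.694,\,0.818,\,0.965$. Equation (\ref{eq:PD}) gives $|c_2|<41.2$, or $|c_2|\omega^2<0.0756$. With $\mu=1.5$ the terms $\ell\ge4$ add less than $0.0007$, and Eq.~(\ref{eq:atail}) with $\ell=2$ adds less than $0.0035$. Hence $|\xi_\parallel-\Delta\zeta|<0.08$, and
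\[
2\eta_\parallel({\rm He})=(2.95\pm0.23)\times10^{-24}\;\mbox{m.V}^{-1}\mbox{.T}^{-1}.
\]
Both intervals refer to the Hamiltonian (\ref{eq:H}). They leave out recoil, relativistic and density corrections, which we expect to be a few parts in $10^3$ at most.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Gas & $\xi_\parallel(0)$ & $\xi_\perp(0)$ & $2\eta_\parallel$ & $2\eta_\perp$\\ \hline\hline
H & $40/3$ & $797/12$ & 3.71 & 18.5\\
He & 1.0606 \cite{BishopPipin} & $4.33^*$ & 0.295 & 1.2\\
Ne & 2.89 \cite{RizzoNeAr} & $8.51^*$ & 0.80 & 2.4\\
Ar & 24.7 \cite{RizzoNeAr} & $82.4^*$ & 6.9 & 23\\
Kr & $48.6^*$ & $173^*$ & 14 & 48\\
Xe & 123.6 \cite{Cadene} & $402^*$ & 34 & 110\\ \hline
\end{tabular}
\caption{Low frequency MENR from Eq.~(\ref{eq:static}). The last two columns are in $10^{-23}\;$m.V$^{-1}$.T$^{-1}$, at $1\;$bar and $293\;$K. Starred entries use the hypermagnetizabilities of \cite{BishopCybulski} and are less accurate: the values of $\Delta\zeta$ in that set lie 5 to $25\,\%$ below the unstarred ones.}
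\label{tab:values}
\end{center}
\end{table}

Table \ref{tab:values} gives the low frequency values for hydrogen and the noble gases. In hydrogen the relative dispersion is $2.5\,(\omega/\omega_P)^2$. Used only as a rough guide, this suggests corrections at $1064\;$nm from $1\,\%$ in helium to $5\,\%$ in xenon. MENR has been supposed to be independent of polarization \cite{Robilliard}, but we find $\eta_\perp/\eta_\parallel$ between about 3 and 5.

With the convention (\ref{eq:def}), the Jones constant has the magnitude of the difference $\eta_\perp-\eta_\parallel$ \cite{Robilliard}. Our values of this difference for H to Kr are about two to three times those compiled in \cite{Robilliard} from \cite{Graham,RizzoCoriani}, although we reproduce the vacuum value listed with them. We have not traced the origin of this disagreement. A measurement of both polarizations in argon would settle it.

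In nitrogen the motion of the nuclei must also be considered, and we estimate it in the adiabatic approximation. For $\parallel$ polarization, a molecule with axis $\hat{\mathbf a}$ has the oscillating orientational energy
\[
-\varepsilon\cos\omega t\,(E\Delta\alpha+B\Delta\chi/c)\,f,\qquad f=\hat a_x\hat a_z,
\]
where $\Delta\alpha$ and $\Delta\chi$ are the anisotropies of its polarizability and magnetizability. As in Eq.~(\ref{eq:sos}), this adds $4\Delta\alpha\Delta\chi\sum_n\omega_n|f_{0n}|^2/(\omega_n^2-\omega^2)$ to $\xi_\parallel$. The rotational frequencies are far below $\omega$. For a moment of inertia $I$, the thermally averaged sum rule is $2\sum_n\omega_n|f_{0n}|^2=\langle|\nabla f|^2\rangle/I=2/(5I)$. Hence
\begin{equation}
\xi_\parallel^{\rm rot}\simeq-\frac{6k_BT}{I\omega^2}\times\frac{2\Delta\alpha\Delta\chi}{15k_BT},
\end{equation}
where $T$ now denotes the temperature.

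The second factor is the orientational term that accompanies $\Delta\zeta$ in the Cotton-Mouton constant \cite{Cadene}, and it dominates the value $-2.1\times10^{-13}\;$T$^{-2}$ quoted for N$_2$ in \cite{Pelle}. The first has a magnitude of only $5.5\times10^{-5}$ at $1064\;$nm. Rotation thus contributes about $1.5\times10^{-25}\;$m.V$^{-1}$.T$^{-1}$ to $2\eta_\parallel$, or $0.3\,\%$ of the measured value. The static vibrational term is likewise multiplied by $\omega_v^2/(\omega_v^2-\omega^2)\simeq-0.07$, where $\omega_v$ is the vibration frequency.

The estimate that exceeded the experiment by a factor of 30 was therefore built on a mechanism that is almost absent from MENR. The experiment actually determines the electronic anisotropy: neglecting dispersion, Eqs.~(\ref{eq:units}) and (\ref{eq:static}) turn its result into
\[
\Delta\zeta({\rm N_2})=17\pm4\ \mbox{atomic units}.
\]
This term makes up only about $2\,\%$ of the Cotton-Mouton signal. We recall ab initio values of roughly 22 to 25 \cite{Ntwo}, which would give $2\eta_\parallel\simeq(6\mbox{--}7)\times10^{-23}\;$m.V$^{-1}$.T$^{-1}$. We have not checked that range against the original tables, and give it only as an indication.

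In summary, the low frequency MENR of a centrosymmetric gas follows from two static hypermagnetizabilities, and that of an S state atom follows at any non-resonant frequency from its electric response. The bounds obtained for hydrogen and helium are about 30 and 3 times narrower, in relative terms, than the uncertainty of the nitrogen measurement. Helium can thus provide an absolute calibration, including the product of the applied fields, for a ring cavity aimed at quantum vacuum. Xenon, with light polarized along $\mathbf E$, should give a signal more than 20 times larger than the one already observed.

\begin{thebibliography}{99}
\bibitem{Baranova} N. B. Baranova, Yu. V. Bogdanov and B. Ya. Zel'dovich, Opt. Commun. \textbf{22}, 243 (1977).
\bibitem{Graham} E. B. Graham and R. E. Raab, Proc. R. Soc. London A \textbf{390}, 73 (1983).
\bibitem{Ross} H. J. Ross, B. S. Sherborne and G. E. Stedman, J. Phys. B \textbf{22}, 459 (1989).
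\bibitem{Roth} T. Roth and G. L. J. A. Rikken, Phys. Rev. Lett. \textbf{85}, 4478 (2000); G. L. J. A. Rikken, C. Strohm and P. Wyder, \emph{ibid.} \textbf{89}, 133005 (2002).
\bibitem{Pelle} B. Pelle, H. Bitard, G. Bailly and C. Robilliard, arXiv:1101.0712.
\bibitem{RizzoCoriani} A. Rizzo and S. Coriani, J. Chem. Phys. \textbf{119}, 11064 (2003). For later work see D. Shcherbin, A. J. Thorvaldsen, D. Jonsson and K. Ruud, \emph{ibid.} \textbf{135}, 134114 (2011).
\bibitem{Mironova} P. V. Mironova, V. D. Ovsiannikov and V. V. Chernushkin, J. Phys. B \textbf{39}, 4999 (2006).
\bibitem{RikkenRizzo} G. L. J. A. Rikken and C. Rizzo, Phys. Rev. A \textbf{63}, 012107 (2000); \textbf{67}, 015801 (2003); R. Battesti and C. Rizzo, arXiv:1211.1933.
\bibitem{Babington} J. Babington and B. A. van Tiggelen, arXiv:1106.3886.
\bibitem{DeLorenci} V. A. De Lorenci and G. P. Goulart, arXiv:0806.4685.
\bibitem{Szaller} D. Szaller \emph{et al.}, Phys. Rev. B \textbf{89}, 184419 (2014).
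\bibitem{Coriani} S. Coriani, C. H\"attig and A. Rizzo, J. Chem. Phys. \textbf{111}, 7828 (1999).
\bibitem{Cadene} A. Cad\`ene \emph{et al.}, arXiv:1503.01719, Eqs.~(4) and (29) and Table V.
\bibitem{Buckingham} A. D. Buckingham and J. A. Pople, Proc. Phys. Soc. B \textbf{69}, 1133 (1956).
\bibitem{Dalgarno} A. Dalgarno and J. T. Lewis, Proc. R. Soc. London A \textbf{233}, 70 (1955).
\bibitem{Cycon} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987), Chap.~3.
\bibitem{BishopPipin} D. M. Bishop and J. Pipin, Chem. Phys. Lett. \textbf{186}, 195 (1991).
\bibitem{Helium} C. L. Pekeris, Phys. Rev. \textbf{115}, 1216 (1959); Z.-C. Yan, J. F. Babb, A. Dalgarno and G. W. F. Drake, Phys. Rev. A \textbf{54}, 2824 (1996); G. W. F. Drake, in \emph{Springer Handbook of Atomic, Molecular, and Optical Physics} (Springer, 2006), Chap.~11.
\bibitem{RizzoNeAr} A. Rizzo \emph{et al.}, J. Chem. Phys. \textbf{121}, 9461 (2004).
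\bibitem{BishopCybulski} D. M. Bishop and S. M. Cybulski, Chem. Phys. Lett. \textbf{211}, 255 (1993), as tabulated by C. Rizzo \emph{et al.}, arXiv:1005.0613.
\bibitem{Robilliard} C. Robilliard and G. Bailly, arXiv:1101.1174.
\bibitem{Ntwo} S. M. Cybulski and D. M. Bishop, J. Chem. Phys. \textbf{101}, 424 (1994); A. Rizzo \emph{et al.}, \emph{ibid.} \textbf{102}, 8953 (1995).
\end{thebibliography}

\end{document}
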